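\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[A Short Proof of the Thermodynamic Limit in Random Media]
{A Short Proof of the Existence of the Thermodynamic Limit
for Interacting Quantum Particles in Random Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

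\begin{document}

\begin{abstract}
Veniaminov's theorem on the thermodynamic limit of the energy of interacting
quantum particles in a random potential is given a short, self-contained proof.
The constraints on the particle number and the entropy are replaced by a
penalty, and the tail of the interaction by a self-energy. The resulting set
function is bounded and exactly subadditive. One argument then covers tempered
and compactly supported interactions, and gives almost sure as well as $L^p$
convergence for both.
\end{abstract}

\maketitle

\section{Introduction}

Most of the mathematical work that followed P.~W.~Anderson's paper
\cite{And58} concerns one particle in a random potential, or a fixed number of
them \cite{AW09,CS09}. Thermodynamics requires a number of particles
proportional to the volume. Without disorder, the existence of this limit for
stable and tempered interactions goes back to David Ruelle \cite{Rue69},
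Michael Fisher \cite{Fis64} and Robert Griffiths \cite{Gri65}.

Disorder was included by Nikolaj Veniaminov \cite{Ven13}. Consider the operator
\[
H_\omega(\Lambda,n)=\sum_{i=1}^n\bigl(-\Delta_{x^i}+V_\omega(x^i)\bigr)
+W_n(x^1,\dots,x^n)
\]
in a domain $\Lambda$, and let $E_\omega(\Lambda,n,S)$ be its eigenvalue number
$\exp S$. His main result \cite[Theorem~3.5]{Ven13} says that
$E_\omega(\Lambda,n,S)/n$ has a nonrandom limit when $\Lambda\to\infty$,
$n/|\Lambda|\to\rho$ and $S/n\to\sigma$. The convergence is in $L^2$ for
tempered pair interactions. It is in $L^1$ and almost sure for compactly
supported ones. Later, Fr\'ed\'eric Klopp and Veniaminov
\cite[Section~5]{KV14} obtained almost sure convergence of the ground state
energy for decaying repulsive interactions in a particular one-dimensional
model. Xavier Blanc and Mathieu Lewin \cite{BL12} treated disordered Coulomb
systems in the grand canonical ensemble.

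The proof in \cite{Ven13}, the only one we know in this generality, follows
Ruelle's scheme. The limit is first built for a countable set of densities, on
cubes separated by widening corridors. It is extended to other densities by a
local bound based on Weyl asymptotics and by the theorems of Jensen and Dini.
General domains need an intermediate length scale, and the lower bound for them
is quoted from \cite{Rue69}. Compactly supported interactions are treated
separately, with a multiparameter subadditive ergodic theorem \cite{Smy76}.

We avoid these steps by changing the quantity whose limit is taken.
\begin{itemize}
\item A group of $n$ particles surrounded by an empty margin of width $r$ is
charged a self-energy $\kappa n^2r^{-\lambda}$. These charges pay for all
interactions between groups, whatever their number and sizes. Optimizing over
groupings therefore gives subadditivity with no error term.
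\item Wrong values of $n$ and $S$ are allowed, at a price proportional to the
error. The empty state becomes a competitor, so the energy per volume is
bounded, even with hard cores or unbounded potentials. All real densities are
admissible from the start.
\end{itemize}
A bounded subadditive function with independent values on disjoint sets has a
limit for elementary reasons. At the end, the particle number is corrected by
adding a few isolated particles.

Several ingredients are borrowed. Product trial states, and the passage from
upper to lower bounds through the complement of a domain, are classical
\cite{Fis64,Rue69} and are also used in \cite{Ven13}. The variance estimate in
Lemma~\ref{lem:limit} is the Kesten--Hammersley argument, see \cite{Ham74};
a version with error terms is in \cite[Section~4.2]{Ven13}, and a much more
general ergodic theorem is in \cite{AK81}. Our penalty is the Lipschitz
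regularization familiar in variational analysis \cite[Chapter~9]{RW98}.
Estimating mutual energies by self-energies is in the spirit of Lars Onsager's
electrostatic inequality \cite{Ons39}. No result of these works is assumed
below.

Section~\ref{sec:model} describes the model and Section~\ref{sec:results}
states the results, which are proved in Section~\ref{sec:proofs}.
In Section~\ref{sec:free}, noninteracting particles provide examples showing
that the provisos in our statement cannot be removed.

\section{Model and Notations}\label{sec:model}

\subsection{Interacting Particles in a Random Potential}

The model is that of \cite{Ven13}. The particles move in $\cV=\R^d$ or
$\cV=\Z^d$. Their statistics is fixed but arbitrary: the $n$-particle space is
$L^2(\cV^n)$, or its symmetric subspace, or its antisymmetric subspace.

The one-particle operator is $H_\omega=-\Delta+V_\omega$, where $\Delta$ is the
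continuous or the nearest neighbor Laplacian. The random potential is locally
integrable, and its law is invariant under $\Z^d$-translations. The interactions
$W_n\colon\cV^n\to\R\cup\{+\infty\}$ are deterministic and invariant under
permutations and simultaneous $\Z^d$-translations of the particles. Hard cores
are allowed, but $W_1$ is locally integrable. On the lattice, locally integrable
means finite.

A \emph{domain} is a nonempty bounded open set $\Lambda\subset\R^d$, and
$|\Lambda|$ is its Lebesgue measure. On the lattice, the particles occupy
$\Lambda\cap\Z^d$. Let $h$ be the quadratic form of $H_\omega(\Lambda,n)$ with
Dirichlet boundary conditions, so that wave functions vanish outside
$\Lambda^n$. For $S\in\log\N=\{\log1,\log2,\dots\}$ put
\begin{equation}\label{eq:minmax}
E_\omega(\Lambda,n,S)=\inf_{\dim\mathcal M=\exp S}\;
\max_{\psi\in\mathcal M,\ \|\psi\|=1}h(\psi).
\end{equation}
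Here $\mathcal M$ runs over subspaces of the form domain, and
$\inf\varnothing=+\infty$. By the min-max principle, this is the eigenvalue
number $\exp S$ whenever that eigenvalue exists. It is nondecreasing in $S$ and
nonincreasing in $\Lambda$. As usual, it is understood to depend measurably on
the restriction of $V_\omega$ to $\Lambda$.

\subsection{Thermodynamic Limit}

We write $B(x,r)$ for an open ball and $\partial_rD=\partial D+B(0,r)$.

\begin{definition}
Domains $\Lambda_j$, of diameters $L_j$, tend to infinity \emph{in the sense of
Fisher} if $|\Lambda_j|\to\infty$ and
\[
|\partial_{\alpha L_j}\Lambda_j|\le\pi(\alpha)|\Lambda_j|
\]
for all $j$ and all small $\alpha>0$, where $\pi(\alpha)\to0$ as $\alpha\to0$.
If moreover $n_j/|\Lambda_j|\to\rho>0$ and $S_j/n_j\to\sigma\ge0$, we call
$(\Lambda_j,n_j,S_j)$ a \emph{thermodynamic sequence} with parameters
$(\rho,\sigma)$. It is \emph{anchored} if $\dist(0,\Lambda_j)=O(L_j)$.
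\end{definition}

Since $\partial_{\alpha L_j}\Lambda_j$ contains a ball of radius $\alpha L_j$,
Fisher's condition implies $|\Lambda_j|\asymp L_j^d$. It also implies that
$\Lambda_j$ contains $(1+o(1))|\Lambda_j|$ lattice points.

\section{Main Results}\label{sec:results}

We keep the assumptions and labels of \cite{Ven13}. Enlarging $R_0$ if
necessary, we take it to be the same positive integer in all of them.

\smallskip
\textbf{Independence at a distance (IAD).} The restrictions of $V_\omega$ to two
sets at distance greater than $R_0$ are independent.

\textbf{Lower bound (LB).} There is $C$ with $H_\omega\ge-C$ for all $\omega$.

\textbf{Stability (SI).} There is $B$ with $W_n\ge-Bn$ for all $n$.

\textbf{Tempered pair interactions (PTI).} We have
$W_n=\sum_{i<k}U(x^i-x^k)$ with $U$ even, and there are $A\ge0$ and $\lambda>d$
such that $|U(x)|\le A|x|^{-\lambda}$ for $|x|\ge R_0$.

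\textbf{Compact support (Comp).} We have
$W_{n+m}(\mathbf x,\mathbf y)=W_n(\mathbf x)+W_m(\mathbf y)$ whenever
$|x^i-y^k|\ge R_0$ for all $i,k$.
\smallskip

Let $\Pi=(0,\infty)\times[0,\infty)$. Given
$\cE\colon\Pi\to\R\cup\{+\infty\}$, denote by $\cR$ the interior of
$\{\cE<\infty\}$ relative to $\Pi$. The points of $\{\cE<\infty\}\setminus\cR$
are called \emph{critical}.

\begin{theorem}[thermodynamic limit]\label{th:main}
Assume \textbf{(IAD)}, \textbf{(LB)}, \textbf{(SI)}, and either \textbf{(PTI)}
or \textbf{(Comp)}. There is a nonrandom function
$\cE\colon\Pi\to\R\cup\{+\infty\}$ with the following properties.
\begin{enumerate}
\item[(a)] If $(\rho,\sigma)$ is not critical, then along every thermodynamic
sequence with these parameters
\begin{equation}\label{eq:main}
\frac{E_\omega(\Lambda_j,n_j,S_j)}{n_j}\longrightarrow\cE(\rho,\sigma)
\end{equation}
in probability. The convergence is almost sure if the sequence is anchored.
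\item[(b)] Let $1\le p<\infty$. Suppose that along each thermodynamic sequence
with parameters in $\cR$ the energies belong to $L^p(\Omega)$ for large $j$.
Then \eqref{eq:main} holds in $L^p(\Omega)$ along all these sequences.
This is the case, in particular, if
$\sup_{|x|\le\sqrt d}|V_\omega(x)|\in L^p(\Omega)$.
\end{enumerate}
\end{theorem}

The next statement locates the critical points and shows that they have to be
excluded.

\begin{proposition}[critical points]\label{prop:crit}
Under the same assumptions:
\begin{enumerate}
\item[(a)] The function $(\rho,s)\mapsto\rho\,\cE(\rho,s/\rho)$ is convex, and
nondecreasing in $s$. The set $\cR$ is not empty.
\item[(b)] If $\cV=\R^d$, there is $\rho_c\in(0,\infty]$ such that $\cE$ is
finite for $\rho<\rho_c$ and infinite for $\rho>\rho_c$. If each $W_n$ is
locally integrable on the set where no two particles coincide, then
$\rho_c=\infty$ and no point is critical.
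\item[(c)] At each critical point there is a thermodynamic sequence along which
the energy per particle has no limit in probability, finite or infinite.
\end{enumerate}
\end{proposition}

\begin{remark}
The two cases of \cite[Theorem~3.5]{Ven13} are $p=2$ under \textbf{(PTI)}, and
$p=1$ with almost sure convergence under \textbf{(Comp)}. When both assumptions
hold the limits agree, being limits in probability of the same sequence. Almost
sure convergence under \textbf{(PTI)} goes beyond that theorem.

We have spelled out three provisos that are tacit in \cite{Ven13}: the
parameters are not critical, convergence in $L^p$ concerns elements of $L^p$,
and for almost sure convergence the domains do not run away. The proof given
there works below the critical density, takes moments of the energy, and obtains
almost sure convergence from cubes centered at the origin. The statement is
false if any of the three is deleted, see Section~\ref{sec:free}. The role of
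anchoring is also pointed out in \cite{BL12}. Translation invariance of $W_n$
under \textbf{(Comp)} is likewise tacit in \cite{Ven13}; without it, $W_n$ could
contain an arbitrary bounded external potential.
\end{remark}

\section{Proofs}\label{sec:proofs}

Adding $B+C$ to $V_\omega$ shifts the energy per particle by a constant. By
\textbf{(LB)} and \textbf{(SI)}, we may therefore assume that all energies are
nonnegative. Under \textbf{(PTI)} put $\kappa=2^\lambda dA/(\lambda-d)$. Under
\textbf{(Comp)} put $\kappa=0$ and fix any $\lambda>d$.

\subsection{A Subadditive Inequality}

A \emph{polycube} is the interior of a nonempty finite union of cubes
$z+[-\frac12,\frac12]^d$, $z\in\Z^d$. The simplest one is
$q=(-\frac12,\frac12)^d$.

\begin{definition}
A \emph{cell} is a quadruple $c=(\Lambda,r,n,S)$, where $\Lambda$ is a polycube,
$r\ge R_0$ and $n\ge1$ are integers, and $S\in\log\N$. Its \emph{territory},
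\emph{content} and \emph{cost} are
\[
T(c)=\Lambda+B(0,r),\quad v(c)=(n,S),\quad
E_\omega(c)=E_\omega(\Lambda,n,S)+\kappa n^2r^{-\lambda}.
\]
A \emph{packing} $P$ of a set $D\subset\R^d$ is a finite, possibly empty, family
of cells whose territories are disjoint and contained in $D$. Its content $v(P)$
and cost $E_\omega(P)$ are the sums over its cells.
\end{definition}

\begin{lemma}\label{lem:glue}
If $P$ is a nonempty packing of a domain $\Lambda$ and $v(P)=(n,S)$, then
$E_\omega(\Lambda,n,S)\le E_\omega(P)$.
\end{lemma}

\begin{proof}
Let the cells be $(\Lambda_a,r_a,n_a,S_a)$, with territories $T_a$. Take a
configuration consisting of a family $X_a$ of $n_a$ points in each $\Lambda_a$.
For $x\in X_a$ and $y\in X_b$ with $a\ne b$, the balls $B(x,r_a)\subset T_a$ and
$B(y,r_b)\subset T_b$ are disjoint, so $|x-y|\ge r_a+r_b\ge2R_0$. We claim that
\begin{equation}\label{eq:self}
W_n\le\sum_a\bigl(W_{n_a}(X_a)+\kappa n_a^2r_a^{-\lambda}\bigr).
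\end{equation}
Under \textbf{(Comp)} this is an equality. Assume \textbf{(PTI)}. Since
$|x-z|\le2|x-y|$ for $z\in B(y,r_b)$,
\[
r_b^d\,|x-y|^{-\lambda}\le\frac{2^\lambda}{|B(0,1)|}\int_{T_b}|x-z|^{-\lambda}\,dz .
\]
Put $w_b=n_br_b^{-d}$, average over $y\in X_b$ and sum over $b\ne a$. These
territories are disjoint and avoid $B(x,r_a)$, so
\[
\sum_{b\ne a}\sum_{y\in X_b}\frac{|x-y|^{-\lambda}}{w_b}
\le\frac{2^\lambda}{|B(0,1)|}\int_{|z|\ge r_a}|z|^{-\lambda}\,dz
=\frac{2^\lambda d}{\lambda-d}\,r_a^{d-\lambda}.
\]
As $1\le w_a/w_b+w_b/w_a$, the interaction between different cells is at most
\[
A\sum_a\sum_{x\in X_a}\sum_{b\ne a}\sum_{y\in X_b}\frac{w_a}{w_b}\,|x-y|^{-\lambda}
\le\kappa\sum_an_aw_ar_a^{d-\lambda}=\kappa\sum_an_a^2r_a^{-\lambda}.
\]
This proves \eqref{eq:self}.

We may assume $E_\omega(P)<\infty$. For each $a$, take a trial space
$\mathcal M_a$ of dimension $\exp S_a$ in \eqref{eq:minmax}, and let $t_a$ be
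the maximum on its unit sphere of the form of $H_\omega(\Lambda_a,n_a)$. The
space $\mathcal M=\bigotimes_a\mathcal M_a$, extended by zero to $\Lambda^n$,
has dimension $\exp S$. Diagonalizing the form on each factor and using
\eqref{eq:self}, we get
\[
h(\psi)\le\sum_a\bigl(t_a+\kappa n_a^2r_a^{-\lambda}\bigr)\|\psi\|^2,
\qquad\psi\in\mathcal M .
\]
For bosons or fermions, (anti)symmetrize $\psi$. Up to a constant factor, the
result is a signed sum of permuted copies of $\psi$, one for each distribution
of the particle labels among the cells. These copies live on sets at mutual
distance at least $2$, so they are orthogonal both in $L^2$ and for $h$. Hence
(anti)symmetrization is injective on $\mathcal M$ and preserves
$h(\psi)/\|\psi\|^2$. It remains to optimize over the spaces $\mathcal M_a$.
\end{proof}

\subsection{Convergence of Bounded Subadditive Functions}

Let $L_j\to\infty$. We call Borel sets $D_j$ \emph{regular} (at scale $L_j$) if
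$D_j\subset B(0,\gamma L_j)$ for some constant $\gamma$ and
\[
\lim_{\alpha\to0}\limsup_{j\to\infty}L_j^{-d}\,|\partial_{\alpha L_j}D_j|=0 .
\]
The domains of an anchored thermodynamic sequence are regular. Regularity at a
given scale is preserved by set differences and by intersections with
half-spaces. For $N\ge1$ and $z\in\Z^d$, let
$Q_{N,z}=2^N\bigl(z+[-\frac12,\frac12)^d\bigr)$.

\begin{lemma}\label{lem:limit}
Let $F(D)$ be random variables indexed by the bounded Borel sets, with
$0\le F(D)\le K|D|$ for a constant $K$. Suppose that the law of $F(D+z)$ does not
depend on $z\in\Z^d$. For disjoint $D$ and $D'$, suppose that $F(D)$ and $F(D')$
are independent and that $F(D\cup D')\le F(D)+F(D')$. Put
$f=\inf_N2^{-Nd}\,\mathbb EF(Q_{N,0})$. Then almost surely, for all regular
sequences,
\[
F(D_j)=f|D_j|+o(L_j^d).
\]
\end{lemma}

\begin{proof}
Let $m_N$ and $u_N$ be the mean and variance of $Y_{N,z}=2^{-Nd}F(Q_{N,z})$.
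Cutting $Q_{N+1,0}$ into $2^d$ integer translates of $Q_{N,0}$, we bound the
nonnegative variable $Y_{N+1,0}$ by an average of $2^d$ pairwise independent
copies of $Y_{N,0}$. The first two moments give
\[
m_{N+1}\le m_N,\qquad u_{N+1}+m_{N+1}^2\le\tfrac12u_N+m_N^2 .
\]
Thus $m_N\to f$, and summing the second inequality gives $\sum_Nu_N\le2K^2$.
Hence almost surely, for every $z$, the series $\sum_N(Y_{N,z}-m_N)^2$ converges
and $Y_{N,z}\to f$. Fix such an $\omega$ and a regular sequence.

Given $\alpha>0$, choose $N=N(j)$ with
$\alpha L_j/2\le2^N\sqrt d<\alpha L_j$. The cubes $Q_{N,z}$ contained in $D_j$
cover $D_j\setminus\partial_{\alpha L_j}D_j$. Their indices lie in the finite
set $|z|\le2\gamma\sqrt d/\alpha$, which does not depend on $j$. Therefore
\[
F(D_j)\le f|D_j|+o(L_j^d)+K|\partial_{\alpha L_j}D_j| .
\]
As $\alpha$ is arbitrary, $F(D_j)\le f|D_j|+o(L_j^d)$.

Now let $Q_j$ be the smallest cube $Q_{N,0}$ containing $B(0,\gamma L_j)$. The
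upper bound applies to the regular sequence $Q_j\setminus D_j$, so
\[
F(D_j)\ge F(Q_j)-F(Q_j\setminus D_j)
\ge f|Q_j|-f|Q_j\setminus D_j|-o(L_j^d).\qedhere
\]
\end{proof}

We shall apply the lemma to optima over the packings of $D$. There are countably
many packings, and their costs depend only on the potential in
$\{x:B(x,R_0)\subset D\}$. For disjoint $D$ and $D'$ these regions are at least
$2R_0$ apart. So measurability, invariance and, by \textbf{(IAD)}, independence
hold automatically.

\begin{corollary}\label{cor:cheap}
Let $c$ be a cell of almost surely finite cost, with $T(c)\subset Q_{N,0}$. Put
$\nu=2^{-Nd-1}$ and choose $\beta$ with
$\mathbb P(E_\omega(c)\le\beta)\ge\frac12$. Almost surely, for every regular
sequence, $D_j$ has a packing by at least $\nu|D_j|-o(L_j^d)$ integer translates
of $c$, each of cost at most $\beta$.
\end{corollary}

\begin{proof}
Let $Z(D)$ be the largest number of cells in such a packing of $D$. It is
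superadditive, $0\le Z(D)\le|D|$, and $\mathbb EZ(Q_{N,0})\ge\frac12$. Apply
Lemma~\ref{lem:limit} to $F(D)=|D|-Z(D)$, for which $f\le1-\nu$.
\end{proof}

\subsection{The Energy Density}\label{sub:density}

For $\eta=(\eta_1,\eta_2)\in\R^2$ put $\phi(\eta)=|\eta_1|+\max(\eta_2,0)$. This
function is subadditive and positively homogeneous. For $M\in\N$ define the
\emph{penalized energy}
\begin{equation}\label{eq:G}
G_M(D,\eta)=\inf\bigl\{E_\omega(P)+M\phi\bigl(\eta-v(P)\bigr):
P\text{ is a packing of }D\bigr\}.
\end{equation}
It is $2M$-Lipschitz in $\eta$ and nondecreasing in $\eta_2$. The empty packing
gives $0\le G_M(D,\eta)\le M\phi(\eta)$. Packings of disjoint sets can be
united, so
\begin{equation}\label{eq:sub}
G_M(D\cup D',\eta+\eta')\le G_M(D,\eta)+G_M(D',\eta')
\quad\text{if }D\cap D'=\varnothing .
\end{equation}

Fix $\xi\in[0,\infty)^2$. Lemma~\ref{lem:limit} applies to
$F(D)=G_M(D,|D|\xi)$; call its constant $g_M(\xi)$. By the Lipschitz bound,
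almost surely
\begin{equation}\label{eq:Glim}
\frac{G_M(D_j,\eta_j)}{|D_j|}\longrightarrow g_M(\xi)
\end{equation}
for all $M$, all regular sequences with $|D_j|\asymp L_j^d$, and all $\eta_j$
with $\eta_j/|D_j|\to\xi$.

Cut the cube $[0,j)^d$ into two boxes $D_j$, $D_j'$ of volume fractions $t$ and
$1-t$. Use \eqref{eq:sub} with $\eta=|D_j|\xi$ and $\eta'=|D_j'|\xi'$. In the
limit we obtain $g_M(t\xi+(1-t)\xi')\le tg_M(\xi)+(1-t)g_M(\xi')$. We now set
\[
g=\sup_Mg_M,\qquad\cE(\rho,\sigma)=\rho^{-1}g(\rho,\rho\sigma).
\]
The function $g\colon[0,\infty)^2\to[0,\infty]$ is convex and nondecreasing in
its second variable, and $g(0)=0$.

\subsection{Proof of Theorem \ref{th:main} (a) (Almost Sure Convergence)}

Any thermodynamic sequence can be anchored by translating each domain by an
integer vector, which does not change the law of its energy. Convergence in
probability to a constant depends only on these laws. So it suffices to prove
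almost sure convergence for an anchored sequence. Write
$E_j=E_\omega(\Lambda_j,n_j,S_j)$ and $\xi=(\rho,\rho\sigma)$. We must show that
$E_j/|\Lambda_j|\to g(\xi)$.

\smallskip
\textbf{Lower bound.} We use a packing with a single cell. Let
$\Lambda_j^*\supset\Lambda_j$ be the polycube formed by the unit cubes that meet
$\Lambda_j$. Let $r_j=\lceil L_j^\theta\rceil$, where $d/\lambda<\theta<1$, and
let $D_j$ be the territory of the cell $(\Lambda_j^*,r_j,n_j,S_j)$. Both
$D_j\setminus\Lambda_j$ and $\partial D_j$ lie within $r_j+\sqrt d=o(L_j)$ of
$\partial\Lambda_j$. Hence the $D_j$ are regular and $|D_j|/|\Lambda_j|\to1$.
By \eqref{eq:G} and monotonicity in the domain,
\[
G_M\bigl(D_j,(n_j,S_j)\bigr)\le E_j+\kappa n_j^2r_j^{-\lambda}=E_j+o(L_j^d).
\]
Apply \eqref{eq:Glim} and take the supremum over $M$. For every
$(\rho,\sigma)\in\Pi$ we get
\begin{equation}\label{eq:lower}
\liminf_jE_j/|\Lambda_j|\ge g(\xi)\quad\text{almost surely.}
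\end{equation}
This settles the case $\cE(\rho,\sigma)=+\infty$.

\smallskip
\textbf{Upper bound.} Let $(\rho,\sigma)\in\cR$. Take $\nu$ and $\beta$ from
Corollary~\ref{cor:cheap} for the one-particle cell $(q,R_0,1,0)$. Fix a small
$\eps>0$ and put $\delta=\nu\eps/3$. Cut $\Lambda_j$ by a hyperplane into a part
$D_j$ of volume $(1-\eps)|\Lambda_j|$ and a part $D_j'$ of volume
$\eps|\Lambda_j|$. In $D_j$ we aim at slightly too few particles and slightly
too much entropy:
\[
\eta_j=\bigl(n_j-\delta|\Lambda_j|,\ S_j+\delta|\Lambda_j|\bigr),\qquad
\frac{\eta_j}{|D_j|}\to\xi_\eps:=\xi+\frac{\eps}{1-\eps}
\Bigl(\xi+\frac\nu3(-1,1)\Bigr).
\]
For small $\eps$ the points $\xi_\eps$ lie on a fixed segment issuing from $\xi$
on which $g$ is finite. By convexity, $\limsup_{\eps\to0}g(\xi_\eps)\le g(\xi)$.

Choose an integer $M\ge(g(\xi_\eps)+\eps)/\delta$. By \eqref{eq:Glim}, almost
surely, for large $j$ there is a packing $P$ of $D_j$ with
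\[
E_\omega(P)+M\phi\bigl(\eta_j-v(P)\bigr)\le(g(\xi_\eps)+\eps)|\Lambda_j| .
\]
Since $E_\omega(P)\ge0$, we have $\phi(\eta_j-v(P))\le\delta|\Lambda_j|$. So the
content $(n,S)$ of $P$ satisfies
\[
0\le n_j-n\le2\delta|\Lambda_j|,\qquad S\ge S_j .
\]
By Corollary~\ref{cor:cheap}, $D_j'$ holds at least
$(3\delta-o(1))|\Lambda_j|$ one-particle cells of cost at most $\beta$. Adding
exactly $n_j-n$ of them to $P$ gives a packing of $\Lambda_j$ with content
$(n_j,S)$. By Lemma~\ref{lem:glue} and monotonicity in the entropy,
\[
E_j\le\bigl(g(\xi_\eps)+\eps+2\delta\beta\bigr)|\Lambda_j|
\]
for large $j$. Letting $\eps\to0$ along a sequence, we find
$\limsup_jE_j/|\Lambda_j|\le g(\xi)$ almost surely. \qed

\subsection{Proof of Theorem \ref{th:main} (b) ($L^p$-Convergence)}

Let $(\rho,\sigma)\in\cR$. By part (a), it is enough to show that the variables
$(E_j/n_j)^p$, for large $j$, are uniformly integrable.

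Pick $(\rho',\sigma')\in\cR$ with $\rho'>\rho$ and $\sigma'>\sigma$. For
$\ell\in\N$ let
\[
\Gamma=(\tfrac12,\ell+\tfrac12)^d,\qquad m=\lceil\rho'\ell^d\rceil,\qquad
S'=\log\lceil\exp(\sigma'm)\rceil .
\]
As $\ell\to\infty$, both $(\Gamma,m,S')$ and $(\Gamma,m+1,S')$ are thermodynamic
sequences with parameters $(\rho',\sigma')$. So we can fix $\ell$ such that the
cells $c=(\Gamma,R_0,m,S')$ and $c'=(\Gamma,R_0,m+1,S')$ have costs in $L^p$,
and such that $m>\rho(\ell+2R_0)^d$.

Write $n_j=a_jm+b_j$ with $0\le b_j<m$, so that $a_j\sim\rho|\Lambda_j|/m$. For
large $j$ we have $b_j\le a_j$ and $a_jS'\ge S_j$, and by Fisher's condition
$\Lambda_j$ contains $a_j$ cubes of a fixed grid of mesh $\ell+2R_0$. Hence
$\Lambda_j$ has a nonrandom packing by $a_j-b_j$ translates of $c$ and $b_j$
translates of $c'$. Call these cells $c_i$. Their total content is
$(n_j,a_jS')$, so Lemma~\ref{lem:glue} and $n_j\ge a_j$ give
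\[
\Bigl(\frac{E_j}{n_j}\Bigr)^p
\le\Bigl(\frac1{a_j}\sum_{i=1}^{a_j}E_\omega(c_i)\Bigr)^p
\le\frac1{a_j}\sum_{i=1}^{a_j}E_\omega(c_i)^p .
\]
Each term on the right has one of two fixed integrable laws, so these averages
are uniformly integrable.

For the last assertion of (b), note that by \eqref{eq:minmax}
\[
E_\omega(\Lambda_j,n_j,S_j)\le E_{\omega'}(\Lambda_j,n_j,S_j)
+n_j\sup_{\Lambda_j}|V_{\omega'}|+n_j\sup_{\Lambda_j}|V_\omega| .
\]
By part (a), for large $j$ we can fix $\omega'$ making the first two terms on
the right finite. The third is in $L^p$ by stationarity. This completes the
proof of Theorem~\ref{th:main}. \qed

\subsection{Critical Points}

This subsection is not needed for Theorem~\ref{th:main}.

\begin{proof}[Proof of Proposition \ref{prop:crit}]
By Subsection~\ref{sub:density}, the set $\mathcal D=\{g<\infty\}$ is convex,
contains the origin, and is stable under lowering the second coordinate. Let
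$c$, $\nu$, $\beta$ be as in Corollary~\ref{cor:cheap}. Testing \eqref{eq:G}
with $(\nu+o(1))|D_j|$ translates of $c$ in large cubes $D_j$ gives
$g(\nu v(c))\le\nu\beta$. Thus
\begin{equation}\label{eq:inD}
\nu\,v(c)\in\mathcal D,\qquad\text{where $\nu$ depends only on $T(c)$.}
\end{equation}

(a) Convexity and monotonicity have been proved. Apply \eqref{eq:inD} to a cell
made of two unit cubes, with content $(1,\log2)$. It follows that $\mathcal D$
contains a triangle, so $\cR\ne\varnothing$.

(b) In the continuum, all cells $(q,R_0,1,S)$ have finite cost and share the
same $\nu$. Hence $\mathcal D$ contains the half-line $\{\nu\}\times[0,\infty)$.
Let $\rho_c$ be the supremum of the first coordinate on $\mathcal D$, and let
$0<\rho<\rho_c$. Take convex combinations of the half-line with the origin if
$\rho\le\nu$, and otherwise with a point of $\mathcal D$ whose first coordinate
exceeds $\rho$. This shows that $(\rho,s)\in\mathcal D$ for all large $s$, hence
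for all $s\ge0$. Under the integrability assumption on $W_n$, the cells
$(q,R_0,n,0)$ have finite cost as well, so $\rho_c\ge\nu n$ for every $n$.

(c) By definition, a critical point is a limit of points where $\cE=+\infty$.
It is also a limit of points of $\cR$ at which $\cE$ stays bounded: join its
image in $\mathcal D$ to an interior point of $\mathcal D$ and use convexity.
Apply Theorem~\ref{th:main}\,(a) alternately at points of the two kinds, and
select one sufficiently large cube, with its $n$ and $S$, each time. This gives
a thermodynamic sequence with the critical parameters. With probability tending
to one, $E_j/n_j\ge j$ for even $j$, while $E_j/n_j$ stays below a constant for
odd $j$.
\end{proof}

\section{Free Particles}\label{sec:free}

The three provisos in Theorem~\ref{th:main} are needed even without
interactions. In this section $W\equiv0$, $\cV=\Z$, and
$-\Delta\psi(x)=2\psi(x)-\psi(x-1)-\psi(x+1)$. All five assumptions listed in
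Section~\ref{sec:results} hold in each example.

\subsection{A Critical Point}

Take $V_\omega=0$ and $n$ fermions on $2n$ consecutive sites. The one-particle
levels $2-2\cos\frac{\pi k}{2n+1}$, $1\le k\le2n$, are symmetric about $2$. So
the $J=\binom{2n}{n}$ many-particle levels are symmetric about $2n$. Level
number $J/2$ is at most $2n$, while level number $J$ equals $(2+4/\pi+o(1))n$.
Both choices have $\rho=\frac12$ and $\sigma=\log4$. There is therefore no limit
at this point, although all the energies involved are finite.

\subsection{Domains that Run Away}

Let the $V_\omega(x)$ be independent, equal to $0$ or $1$ with probability
$\frac12$. Take bosons at any density, with $S=0$. The energy per particle is
then the lowest one-particle level. For each $\ell$ in turn, list so many
disjoint intervals of $\ell$ sites that, with probability at least
$1-2^{-\ell}$, the potential is identically $0$ on one of them and identically
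$1$ on another. The resulting sequence tends to infinity in the sense of Fisher.
By the Borel--Cantelli lemma, the energy per particle almost surely has lower
limit $0$ and upper limit $1$.

\subsection{Heavy Tails}

Let the $V_\omega(x)$ be independent, with $\mathbb P(V_\omega(x)>t)=1/\log t$
for $t\ge\mathrm e$. In a domain with $k$ sites, the energy per particle is at
least the minimum of the potential, which exceeds $t$ with probability
$(\log t)^{-k}$. So no energy belongs to $L^1(\Omega)$, and convergence in $L^p$
is impossible. Part (a) of Theorem~\ref{th:main} still applies, and gives a
finite limit on the nonempty set $\cR$.

\end{document}
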